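\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Dynamic Competitive Persuasion with Many Senders\\ and Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any number of long-lived senders, whose independent qualities have arbitrary priors, run public experiments to attract a stream of short-lived receivers. We show that patience determines their payoffs. Give each sender a random index, distributed as the Hardy--Littlewood transform of her prior. With fair tie-breaking and discount factor $\delta$, every Nash equilibrium payoff vector is within $4\sqrt{1-\delta}$, in total variation, of the vector of probabilities of having the highest index. The bound is uniform in the priors and in the number of senders, and its order is optimal. A subgame perfect equilibrium satisfying the bound always exists if receivers are free to break ties.
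\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; C73; D83

\section{Introduction}

Who prevails when many rivals can keep producing evidence about themselves? In every period, each of $n$ senders runs a public experiment on her own persistent quality. A short-lived receiver then picks the sender whose expected quality is highest.

\citet{whit} solves this game for two senders whose qualities are $0$ or $1$. If the prior means are $x\ge y$, the weaker sender's equilibrium share of the receivers is $y/(2x)$, whatever the discount factor. His argument needs both restrictions. With two senders the game is zero-sum, so equilibrium payoffs are unique. With three, two senders might combine against the third, and repeated constant-sum games can have many equilibrium payoffs. With binary qualities a belief is a number, and the equilibrium solves a differential equation. With general qualities the state is a list of probability measures.

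We remove both restrictions. Define a sender's \emph{index} to be the average of her prior over the quantiles at or above her realized quality, and let $W_i$ be the probability that sender $i$ has the highest index. Our main result, Theorem \ref{main}, is that every Nash equilibrium payoff vector lies within $4\sqrt{1-\delta}$ of $W=(W_1,\dots,W_n)$. Patient senders therefore divide the market as bidders would in an ascending auction in which their values were their indices. In the two-sender binary case, $W$ is Whitmeyer's payoff vector.

The reason is that each sender can secure nearly $W_i$ by herself. She says nothing while she leads. When a rival catches up, she screens out a thin slice of her worst remaining qualities, which lifts her expected quality unless she belongs to that slice. She can climb in this way as far as her index. Her rivals cannot climb further than theirs, in the sense of stochastic dominance, even if they coordinate. The amounts that the senders can secure add up to almost one, which leaves almost nothing for rewards and punishments to redistribute.

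We then ask how much more could be true. The order $\sqrt{1-\delta}$ is optimal, even for two senders with two qualities each (Proposition \ref{rate}). In particular, equilibrium payoffs do in general depend on $\delta$. Exact equilibria can fail to exist under fair tie-breaking, but they always exist when tie-breaking is part of the equilibrium (Proposition \ref{exist}). Finally, the auction changes the reading of the binary model. Patient senders there reveal little in any one period, yet the receivers obtain nearly their full-information payoff (Proposition \ref{learn}).

\subsection{Related Literature}

The closest paper is \citet{whit}. Our model is his game without prices. Our strategy descends from the catch-up move that he uses, in which the trailing sender either reaches her rival's mean or is exposed as worthless. The proof of Proposition \ref{rate} uses his equilibrium distribution.

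\citet{klrt} study repeated disclosure by two designers with opposed interests, including a two-seller example with binary qualities. Their analysis builds on zero-sum splitting games \citep{laraki,oliu}, whose limit value is characterized by the functional equations of \citet{mz}. That theory concerns two players. To our knowledge, equilibrium payoffs in the present game have not been determined for more than two senders or for general priors.

The one-period game has received more attention. \citet{bc} treat two senders with binary qualities, \citet{ak} many symmetric senders, and \citet{du} asymmetric senders. The last paper also observes that atoms can prevent existence. \citet{bmsw} bound the receiver's loss from strategic disclosure. We do not use the one-period equilibrium.

Our index is the maximal function of \citet{hl}. \citet{bd} show that it bounds the maximum of a martingale with a given terminal law. The martingale that attains the bound, by discarding low values first, is that of \citet{dg} and \citet{ay}. Lemma \ref{maxineq} is a several-sender version of this classical bound. What we add is that a slowed-down version of the extremal martingale is a nearly optimal defense against any coalition. For existence, we follow \citet{sz} in making tie-breaking endogenous, and we apply the theorem of \citet{hrr} in the form given by \citet{hs}.

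\section{The Game with One Prize}

There are $n\ge2$ senders. Sender $i$ has a quality $\theta_i\in[0,1]$ with prior $p_i$. Qualities are independent, fixed over time, and observed by no one. Let $\mathcal P$ be the set of probability measures on $[0,1]$ with the weak topology, and let $m(q)$ be the mean of $q\in\mathcal P$. As usual, we identify an experiment at belief $q$ with a \emph{splitting} of $q$, that is, a distribution over $\mathcal P$ with barycenter $q$.

Period $t=0,1,\dots$ begins with public beliefs $(p_1^t,\dots,p_n^t)$, where $p_i^0=p_i$. The senders simultaneously choose splittings of their current beliefs, possibly at random. The posteriors $p_i^{t+1}$ are drawn independently from these splittings. The period's receiver then selects a sender for whom $m(p_i^{t+1})$ is highest. Splittings, posteriors and selections are public. We allow public randomization at the start and after every move, although only Proposition \ref{exist} needs it. Sender $i$'s payoff is
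\[
v_i=(1-\delta)\sum_{t\ge0}\delta^t\,\P(i\text{ is selected in period }t),\qquad \delta\in[0,1).
\]
Throughout, $\beta\coloneqq\sqrt{1-\delta}$ and $\|v-v'\|\coloneqq\frac12\sum_i|v_i-v_i'|$.

A \emph{tie-breaking rule} specifies, as a measurable function of the history, how the receiver randomizes among the senders with the highest mean. The \emph{fair} rule randomizes uniformly. Under it, sender $i$ is selected at the vector of means $x$ with probability
\[
r_i(x)\coloneqq\frac{\one\{x_i=\max_jx_j\}}{\#\{k:x_k=\max_jx_j\}}.
\]
A strategy \emph{guarantees} $w$ if it gives its user at least $w$ against all strategies of the other senders.

\subsection{Analysis of the Game with One Prize}

For $q\in\mathcal P$, let $Q_q$ be the quantile function of $q$ read from the top. Thus $Q_q$ is nonincreasing, and $Q_q(U)$ has law $q$ when $U$ is uniform on $(0,1)$. Put
\[
H_q(u)\coloneqq\frac1u\int_0^uQ_q(s)\,ds .
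\]
Take independent uniform variables $U_1,\dots,U_n$, and write $\theta_i=Q_{p_i}(U_i)$. Sender $i$'s \emph{index} and \emph{share} are
\[
M_i\coloneqq H_{p_i}(U_i),\qquad W_i\coloneqq\E\,r_i(M_1,\dots,M_n).
\]
If $p_i$ is atomless, $M_i$ is the mean of $p_i$ conditional on $[\theta_i,1]$.

Let $a_i=m(p_i)$, and let $b_i$ be the top of the support of $p_i$. The function $H_{p_i}$ is continuous, with $H_{p_i}(0+)=b_i$ and $H_{p_i}(1)=a_i$. It equals $b_i$ up to $u=p_i(\{b_i\})$ and decreases strictly afterwards. Two facts follow. First, $M_i$ lies in $[a_i,b_i]$, and its only possible atom is at $b_i$, with mass $p_i(\{b_i\})$. Second,
\begin{equation}\label{tail}
\E[\theta_i\mid M_i\ge\ell]=\ell\qquad\text{whenever }\ell\ge a_i\text{ and }\P(M_i\ge\ell)>0 .
\end{equation}
Let $\rho$ be the probability that two or more senders tie for the highest index. By the first fact, $\rho=0$ unless two priors have the same top and both have an atom there.

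We first bound what a group of senders can achieve. In the next lemma, the past includes the splittings that have just been chosen.

\begin{lemma}\label{maxineq}
Let $I$ be a set of senders. Suppose that in each period, conditional on the past, the beliefs $p_j^{t+1}$, $j\in I$, are independent with barycenters $p_j^t$. Let $Z_j^t=\max_{s\le t}m(p_j^s)$. Then
\[
\E\,\psi\big((Z^t_j)_{j\in I}\big)\ge\E\,\psi\big((M_j)_{j\in I}\big)
\]
for every $t$ and every bounded Borel function $\psi$ that is nonincreasing in each coordinate.
\end{lemma}

Next we describe a sender's defense. A \emph{ladder} for sender $i$ is a finite set of rungs $a_i=\ell_0<\dots<\ell_J$ with $\P(M_i\ge\ell_J)>0$. She \emph{stands on} $\ell_k$ if the public belief about her is the law of $\theta_i$ given $M_i\ge\ell_k$. By \eqref{tail}, her mean is then $\ell_k$. A period is \emph{contested} if, after its experiments, she stands on some $\ell_k$ with $k<J$ and a rival's mean is at least $\ell_k$.

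The \emph{ladder strategy} starts on $\ell_0$. After a contested period on $\ell_k$, the sender runs the test that reveals only whether $M_i\ge\ell_{k+1}$. If she passes, she stands on $\ell_{k+1}$. If she fails, she reveals nothing ever again. In all other periods she reveals nothing.

Let $\fl{M_i}$ be the highest rung not exceeding $M_i$. For a vector $z$ of rivals' means, put
\[
g_i(\ell,z)\coloneqq
\begin{cases}
\one\{\ell>\max_jz_j\}&\text{if }\ell<b_i,\\
r_i(b_i,z)&\text{if }\ell=b_i,
\end{cases}
\]
where the first argument of $r_i$ is sender $i$'s mean.

\begin{lemma}\label{ladder}
Under the fair rule, the ladder strategy guarantees $(1-J\beta^2)\,\E\,g_i(\fl{M_i},M_{-i})$. Under any rule, it guarantees $(1-J\beta^2)\,\P(\fl{M_i}>\max_{j\ne i}M_j)$.
\end{lemma}

A ladder has two costs. The sender may lose one period per rung, and her index is rounded down. With about $K$ rungs, the first cost is $K\beta^2$. If all senders use a common grid, fitted to the distribution of the highest index, the second cost is at most $4/K$ \emph{summed over all senders}. Balancing the two gives our main result.

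\begin{theorem}\label{main}
Fix any $n\ge2$, any priors $p_1,\dots,p_n$, and any $\delta\in[0,1)$. Under the fair rule, each sender $i$ has a strategy that guarantees some $w_i\le W_i$, where $\sum_iw_i\ge1-4\sqrt{1-\delta}$. These strategies form a $4\sqrt{1-\delta}$-equilibrium, and every Nash equilibrium payoff vector $v$ satisfies
\[
\|v-W\|\le4\sqrt{1-\delta}.
\]
Under any other tie-breaking rule, the same statements hold with $4\sqrt{1-\delta}+\rho$ in place of $4\sqrt{1-\delta}$.
\end{theorem}

In a subgame perfect equilibrium the theorem applies again at the start of every period, with the current beliefs as priors. The term $\rho$ cannot be dropped: if all senders are known to have the same quality, the tie-breaking rule alone decides the payoffs.

For binary qualities the shares have a simple form.

\begin{corollary}\label{binary}
Let $\theta_i\in\{0,1\}$ have mean $x_i$, and let $\bar x=\max_jx_j>0$. Under the fair rule, every Nash equilibrium payoff vector is within $4\sqrt{1-\delta}$ of
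\[
W_i=x_i\int_0^{1/\bar x}\prod_{j\ne i}(1-x_js)\,ds,\qquad i=1,\dots,n .
\]
\end{corollary}
\begin{proof}
Here $M_i=\min\{1,x_i/U_i\}$. Conditional on the set of senders with $x_i/U_i\ge1$, their ratios are independent and identically distributed. Ranking senders by $x_i/U_i$ therefore breaks ties at $1$ fairly. So $W_i$ is the probability that $U_i/x_i$ is the smallest of the $U_j/x_j$, which is the stated integral.
\end{proof}

With two senders and $x_1\ge x_2$, this gives $W_2=x_2/(2x_1)$, as in \citet[Proposition 2.1]{whit}.

\subsection{Existence and the Rate of Convergence}

Under the fair rule an exact equilibrium need not exist. Suppose that $\theta_1$ is known to be $1/2$ and that $\theta_2\in\{0,1\}$ has mean $1/4$. Sender $2$ can approach the payoff $1/2$ by splitting her mean between $0$ and a point just above $1/2$. She cannot attain it. Indeed, $r_2(1/2,y)\le2y$, with strict inequality for every $y>0$, and her mean $y$ has expectation $1/4$ in every period.

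The remedy is to let the receivers, who are indifferent at a tie, resolve it as part of the equilibrium.

\begin{proposition}\label{exist}
For all $n$, all priors and all $\delta\in[0,1)$, there are a tie-breaking rule and a subgame perfect equilibrium under that rule whose payoff vector satisfies $\|v-W\|\le4\sqrt{1-\delta}$.
\end{proposition}

When $\rho=0$, as with atomless priors or distinct tops, the picture is complete in the limit. The set of subgame perfect equilibrium payoffs, taken over all tie-breaking rules, is nonempty for each $\delta$ and shrinks to $W$ as $\delta\to1$.

In Whitmeyer's model the equilibrium payoff equals $W$ at every $\delta$. One might hope for the same in general, or at least for a faster rate. Both hopes fail as soon as the senders' high qualities differ.

\begin{proposition}\label{rate}
Let $\theta_1=1$ with probability $1/100$ and $\theta_2=1/2$ with probability $1/50$, each being $0$ otherwise. Let any further senders be known to have quality $0$. Then $\rho=0$, and for every $\delta\in[0,1)$ and every tie-breaking rule, sender $2$ can guarantee $W_2+10^{-4}\sqrt{1-\delta}$. Hence every Nash equilibrium has $\|v-W\|\ge10^{-4}\sqrt{1-\delta}$.
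\end{proposition}

The intuition is that sender $2$ would lose a fight carried to the top, but she can make the fight last on the order of $1/\beta$ periods. She wins about half of these periods, which is more than her share, and each has weight about $\beta^2$.

\subsection{What the Receivers Learn}

\citet[Proposition 2.3 and Corollary 2.4]{whit} shows that each period's experiments become less informative as the senders grow patient. The auction suggests a different conclusion for cumulative disclosure, because it is over after a number of periods whose total weight is small.

\begin{proposition}\label{learn}
Consider the fair rule.
\begin{enumerate}
\item[(i)] Let $\beta<1/4$. Under the approximate equilibrium constructed for Theorem \ref{main}, the discounted average probability that the selected sender has the highest index is at least $1-4\beta$. If the priors are identical, a sender with the highest index has the highest quality.
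\item[(ii)] Let $n=2$ and $\theta_i\in\{0,1\}$. In the exact equilibrium of \citet[Theorem 2.2]{whit}, the discounted average of the selected sender's expected quality is at least $\E\max\{\theta_1,\theta_2\}-\beta/2$.
\end{enumerate}
\end{proposition}

\section{The Game with Several Prizes}

Now let each receiver select the $k<n$ senders with the highest means, breaking ties uniformly at random. Let $W_i^{(k)}$ be the probability that this rule selects sender $i$ when it is applied to $(M_1,\dots,M_n)$. A sender now has to stay ahead of her $k$th highest rival, and the same defense works.

\begin{proposition}\label{several}
For all priors and all $\delta\in[0,1)$, sender $i$ can guarantee $W_i^{(k)}-2\sqrt{1-\delta}$. Every Nash equilibrium satisfies $|v_i-W_i^{(k)}|\le2(n-1)\sqrt{1-\delta}$ for all $i$.
\end{proposition}

\section{Discussion}

Long-run interaction usually multiplies equilibrium payoffs. Here it selects one. A sender's prior fixes how far she can raise her standing, and she can release that capacity gradually, as her rivals force her to. No coalition can take much of it from her.

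Little depends on geometric discounting. The proof of Theorem \ref{main} uses only that the periods' weights sum to one and that none exceeds $\beta^2$. In a game of $T$ equally weighted periods, for instance, the bound is $4/\sqrt T$.

Our results stop short of Whitmeyer's in one respect. He describes the equilibrium strategies at every $\delta$, whereas we determine payoffs up to an error of optimal order. We have not characterized the experiments used in exact equilibria. In particular, for three or more senders with qualities in $\{0,1\}$, we do not know whether the fair rule admits an exact equilibrium at every $\delta$, or whether such an equilibrium would be unique.

\appendix

\section{Omitted Proofs}

\subsection{Lemma \ref{maxineq} Proof}
\begin{proof}
Let $\mu_q$ be the law of $H_q(U)$. It is supported on $[m(q),1]$. We first claim that if $\tau$ is a splitting of $q$, then $\mu_q$ first-order stochastically dominates $\int\mu_{q'}\,\tau(dq')$.

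Draw $q'\sim\tau$ and an independent uniform $U$, and set $\theta=Q_{q'}(U)$, so that $\theta\sim q$. Fix $y$, let $A=\{H_{q'}(U)\ge y\}$, and suppose that $u=\P(A)>0$. Given $q'$, the event $A$ is null or has the form $\{U\le s\}$ with $H_{q'}(s)\ge y$. Hence $\E[\theta\one_A]\ge yu$. Among events of probability $u$, the expectation $\E[\theta\one_A]$ is largest on the top $u$ quantiles of $\theta$, so $\E[\theta\one_A]\le uH_q(u)$. Therefore $H_q(u)\ge y$, and $\mu_q([y,1])\ge u$. This proves the claim.

Now let $\vee$ denote the coordinatewise maximum, and define
\[
\Psi_t\coloneqq\int\psi(Z^t\vee z)\prod_{j\in I}\mu_{p_j^t}(dz_j).
\]
Since $\mu_{p_j^{t+1}}$ is supported on $[m(p_j^{t+1}),1]$, we may replace $Z^{t+1}$ by $Z^t$ in the formula for $\Psi_{t+1}$. Let $\bar\mu_j$ be the conditional expectation of $\mu_{p_j^{t+1}}$ given the past. By conditional independence,
\[
\E[\Psi_{t+1}\mid\text{past}]=\int\psi(Z^t\vee z)\prod_{j\in I}\bar\mu_j(dz_j).
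\]
The integrand is nonincreasing in each $z_j$. Applying the claim one coordinate at a time shows that the right side is at least $\Psi_t$. Finally, $\Psi_0=\E\,\psi((M_j)_{j\in I})$ and $\Psi_t\le\psi(Z^t)$.
\end{proof}

\subsection{Lemma \ref{ladder} Proof}
\begin{proof}
Fix the rivals' strategies, and consider first the fair rule. Define the \emph{auxiliary play} by letting everyone follow her strategy, except that each of sender $i$'s tests is made to return the passing posterior. The rivals' posteriors are still drawn independently from the splittings they choose. Lemma \ref{maxineq} therefore applies to their running maxima $Z^t$ in this play.

Draw $M_i$ independently of the auxiliary play. We can generate the true play by following the auxiliary play up to the first test whose threshold exceeds $M_i$, recording a failure there, and continuing according to the strategies. This gives the correct law, because a test from $\ell_k$ is passed with probability $\P(M_i\ge\ell_{k+1}\mid M_i\ge\ell_k)$, independently of the history and of the rivals' current draws.

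The function $g_i(\ell,\cdot)$ is nonincreasing, and $Z^t$ is nondecreasing in $t$. So $g^*(\ell)\coloneqq\lim_tg_i(\ell,Z^t)$ exists, and Lemma \ref{maxineq} with bounded convergence gives
\begin{equation}\label{star}
\E\,g^*(\ell)\ge\E\,g_i(\ell,M_{-i})\qquad\text{for every rung }\ell .
\end{equation}

Suppose that $\fl{M_i}=\ell_k$ and $g^*(\ell_k)>0$. We show that sender $i$ fails no test and that her stage payoff is at least $g^*(\ell_k)$ in every uncontested period.
\begin{itemize}
\item If $k<J$, then $\ell_k<b_i$, so all rivals' means stay strictly below $\ell_k$ in the auxiliary play. She never runs a test with a threshold above $\ell_k$, so she never fails. She never reaches $\ell_J$ either, so she leads strictly in every uncontested period.
\item If $k=J$, she passes every test. In an uncontested period $t$, she either leads strictly or stands on $\ell_J$. In the latter case her stage payoff is at least $g_i(\ell_J,Z^{t+1})\ge g^*(\ell_J)$.
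\end{itemize}
Each contested period is followed by a move up one rung, so there are at most $J$ of them. Each has weight at most $1-\delta=\beta^2$. Her expected payoff is thus at least $(1-J\beta^2)\,\E\,g^*(\fl{M_i})$. We may assume $J\beta^2\le1$, since otherwise there is nothing to prove. As $M_i$ is independent of the auxiliary play, \eqref{star} gives the first statement.

For an arbitrary rule, repeat the argument with $\one\{\ell>\max_jz_j\}$ in place of $g_i(\ell,z)$ at every rung.
\end{proof}

\subsection{Theorem \ref{main} Proof}
\begin{proof}
If $\beta\ge1/4$, take $w_i=0$. Assume from now on that $\beta<1/4$, and put $K=\lceil2/\beta\rceil$, so that $K\beta^2<1$.

\medskip\noindent\emph{Step 1: The grid.}
Let $F$ be the cdf of $\max_jM_j$. Put $c_0=-\infty$, $c_K=+\infty$, and
\[
c_k=\min\{y:F(y)\ge(k/K)^2\},\qquad k=1,\dots,K-1 .
\]
For $k=1,\dots,K$, let $B_k$ be the event that every index is strictly below $c_k$ and at least two are strictly above $c_{k-1}$. We claim that $\P(B_k)\le4/K^2$.

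Write $f_0=F(c_{k-1})$ and $f_1=F(c_k-)$. We may assume that $c_{k-1}<c_k$ and $f_1>0$, since otherwise $B_k$ is null. Then $((k-1)/K)^2\le f_0\le f_1\le(k/K)^2$. Conditional on all indices being below $c_k$, the events $\{M_j>c_{k-1}\}$ are independent, and at least one occurs with probability $1-f_0/f_1$. For independent events, the probability that at least two occur is at most the square of the probability that at least one occurs. (Condition on which is the first to occur.) Hence
\[
\P(B_k)\le f_1\Big(1-\frac{f_0}{f_1}\Big)^2=\big(\sqrt{f_1}-\sqrt{f_0}\big)^2\Big(1+\sqrt{f_0/f_1}\Big)^2\le\frac4{K^2}.
\]

\medskip\noindent\emph{Step 2: The ladders.}
For $\eta>0$, let sender $i$'s ladder consist of $a_i$, the points $c_k+\eta$ that lie in $(a_i,b_i)$, and also $b_i$ if $p_i(\{b_i\})>0$. It has at most $K$ rungs above $a_i$. Define
\[
S_\eta\coloneqq\sum_ig_i(\fl{M_i},M_{-i}).
\]
The $i$th term is at most $r_i(M)$.

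Discard a null set, so that $M_i=b_i$ occurs only if $p_i(\{b_i\})>0$, and any $M_i<b_i$ differs from all the $c_k$ and all the other indices. There are then two cases.

In the first, every sender $i$ with the highest index has $M_i=b_i$. For each of them $\fl{M_i}=b_i$, and so $S_\eta=1$.

In the second, a single sender $i$ has the highest index, and $M_i<b_i$. Then $S_\eta\in\{0,1\}$. Choose $k$ with $c_{k-1}<M_i<c_k$. Unless $B_k$ occurs, all other indices are at most $c_{k-1}$. For small $\eta$ we have $c_{k-1}+\eta<M_i$, and this point is either a rung or at most $a_i$. Thus $\fl{M_i}\ge c_{k-1}+\eta>\max_{j\ne i}M_j$, and $S_\eta=1$.

By Fatou's lemma and Step 1, $\liminf_{\eta\to0}\E S_\eta\ge1-4/K$. Since $2/\beta\le K\le2/\beta+1$,
\[
(1-K\beta^2)\Big(1-\frac4K\Big)=1-K\beta^2-\frac4K+4\beta^2\ge1-4\beta+3\beta^2 .
\]
We can therefore fix $\eta>0$ such that
\begin{equation}\label{sum}
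(1-K\beta^2)\,\E S_\eta\ge1-4\beta .
\end{equation}

\medskip\noindent\emph{Step 3: Payoffs.}
Under the fair rule, Lemma \ref{ladder} shows that sender $i$ guarantees
\[
w_i\coloneqq(1-K\beta^2)\,\E\,g_i(\fl{M_i},M_{-i})\le W_i .
\]
By \eqref{sum}, $\sum_iw_i\ge1-4\beta$. Payoffs always sum to one. Against the others' ladder strategies, sender $i$ therefore gets at most $1-\sum_{j\ne i}w_j\le w_i+4\beta$, so the profile is a $4\beta$-equilibrium. In any Nash equilibrium $v_i\ge w_i$ for all $i$. Since $v$ and $W$ both sum to one,
\[
\|v-W\|=\sum_i(W_i-v_i)^+\le\sum_i(W_i-w_i)\le4\beta .
\]

Under any other rule, take $w_i=(1-K\beta^2)\,\P(\fl{M_i}>\max_{j\ne i}M_j)$ instead. The indicator of this event equals $g_i(\fl{M_i},M_{-i})$ whenever the highest index is unique. So $\sum_iw_i$ falls by at most $\rho$, and the rest is unchanged.
\end{proof}

\subsection{Proposition \ref{exist} Proof}
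\begin{proof}
We use the following case of \citet[Proposition 3]{hs}. Consider an infinite-horizon game with finitely many players, a compact metric space of starting points, and publicly observed moves. Suppose that:
\begin{itemize}
\item in each stage, the players move simultaneously, choosing from nonempty compact subsets of Polish spaces that depend continuously on the history;
\item Nature then draws from a Polish space according to an atomless law that is weakly continuous in the history and the current actions;
\item payoffs are bounded and continuous on the set of plays.
\end{itemize}
Then a subgame perfect equilibrium exists. Moreover, the set of subgame perfect equilibrium payoffs is compact and upper hemicontinuous in the starting point.

\medskip\noindent\emph{Step 1: A continuous game.}
Take $\mathcal P^n$ as the space of starting points. Replace the receivers by a single player $R$, who in period $t$ may select \emph{any} sender $i_t$. Her payoff is
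\[
-\sum_{t\ge0}2^{-t}\Big(\max_jm(p_j^{t+1})-m(p_{i_t}^{t+1})\Big).
\]
Each period has two stages. In the first, the senders choose splittings, and Nature draws the posteriors and a public uniform variable. In the second, $R$ selects, and Nature draws another public uniform variable. Payoffs are bounded and continuous, and Nature's law is atomless and continuous.

It remains to check that the set of splittings of $q$ is compact and continuous in $q$. Its graph is closed in a compact space, so only lower hemicontinuity needs proof. Let $d$ be the Wasserstein distance, which metrizes $\mathcal P$. Let $q_k\to q$, and let $\tau$ be a splitting of $q$. Draw $\pi\sim\tau$ and then $\theta\sim\pi$, so that $\theta\sim q$. Draw $\theta^k\sim q_k$ from an optimal coupling with $\theta$, conditionally independently of $\pi$ given $\theta$. Let $\pi_k$ be the law of $\theta^k$ given $\pi$. The law of $\pi_k$ is a splitting of $q_k$, and
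\[
\E\,d(\pi_k,\pi)\le\E|\theta^k-\theta|=d(q_k,q)\to0 .
\]
These splittings thus converge to $\tau$, and the quoted theorem applies.

At any history, $R$ can make all remaining terms of her payoff zero, and none can be positive. In a subgame perfect equilibrium she therefore always selects a sender with the highest mean. Her strategy is a tie-breaking rule, and the senders' strategies form a subgame perfect equilibrium under it.

\medskip\noindent\emph{Step 2: Payoffs near $W$.}
For a permutation $\sigma$ of $\{1,\dots,n\}$ and small $\varepsilon>0$, replace $\theta_i$ by $(1-\varepsilon)\theta_i+\varepsilon\sigma(i)/n$. The indices change by the same affine maps. The new priors have distinct tops, so they have $\rho=0$. By Theorem \ref{main}, every equilibrium at these priors is within $4\beta$ of their share vector.

As $\varepsilon\to0$, that share vector converges to $W^\sigma$, the winning probabilities when ties among the original indices go to the largest $\sigma(i)$. By upper hemicontinuity, the original priors admit an equilibrium payoff vector within $4\beta$ of $W^\sigma$. Draw $\sigma$ uniformly by public randomization at the start, and play the corresponding equilibrium and rule. The average of the $W^\sigma$ is $W$, which completes the proof.
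\end{proof}

\subsection{Proposition \ref{rate} Proof}
\begin{proof}
Let $x=\min\{1,2m(p_1^t)\}$ and $y=2m(p_2^t)$. Both lie in $[0,1]$ and start at $x_0=1/50$. The process $x$ is a supermartingale, and $y$ is the probability that $\theta_2=1/2$. Sender $2$ is selected whenever $x<y$.

We have $2M_1=\min\{2,x_0/U_1\}$ and $2M_2=\min\{1,x_0/U_2\}$. Up to a null set, sender $1$ has the highest index when $U_1<U_2$ or $U_2<U_1<x_0$, and sender $2$ has it otherwise. Hence $\rho=0$ and
\[
W_1=1-W_2=\tfrac12+\tfrac12x_0^2 .
\]

Write $\xi=\max\{x,y\}$, $L=(1+\beta)\xi$ and $\kappa=(1+\beta)^3/2$. Define
\[
V(x,y)\coloneqq v(x,y)+\kappa xy\,\xi^\beta,\qquad
v(x,y)\coloneqq
\begin{cases}
1&\text{if }y=0,\\
1-y/(2x)&\text{if }x\ge y>0,\\
x/(2y)&\text{if }x<y.
\end{cases}
\]
We give a strategy for sender $2$ under which the expected discounted frequency of the event $\{x\ge y\}$ is at most $V(x_0,x_0)$.

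Call a state \emph{terminal} if $y=0$ or $L>1$. From the first terminal state onward, sender $2$ reveals nothing. Before then she uses Whitmeyer's splitting. With probability $y/\xi$, her next value $Y$ is drawn from the cdf $G(z)=(z/L)^{1/\beta}$ on $[0,L]$, and otherwise $Y=0$. Since $G$ has mean $\xi$, we have $\E Y=y$, so this is feasible.

\medskip\noindent\emph{Terminal states.}
If $y=0$, then $V=1$. If $y>0$ and $L>1$, then $\kappa\xi^\beta\ge(1+\beta)^2/2\ge1/(2\xi^2)$, so
\[
V\ge v+\frac{xy}{2\xi^2}=\min\{1,x/y\}.
\]
By Markov's inequality, this bounds the probability of $\{x\ge y\}$ in each later period.

\medskip\noindent\emph{Other states.}
For a next value $w\in[0,1]$ of $x$, direct integration gives
\[
\varphi(w)\coloneqq(1-\delta)G(w)+\delta\int v(w,z)\,dG(z)=
\begin{cases}
w/(2\xi)&\text{if }w\le L,\\
1-\delta\xi/(2w)&\text{if }w>L.
\end{cases}
\]
Consequently,
\[
\Gamma(w)\coloneqq\E\big[(1-\delta)\one\{w\ge Y\}+\delta V(w,Y)\big]
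=1-\frac y\xi+\frac y\xi\varphi(w)+\delta\kappa w\,\E\big[Y\max\{w,Y\}^\beta\big].
\]
We claim that
\begin{equation}\label{affine}
\Gamma(w)\le A(w)\coloneqq1-\frac y\xi+\frac{yw}{2\xi^2}+\kappa wy\,\xi^\beta .
\end{equation}
Since $\delta(1+\beta)^\beta\le(1-\beta^2)(1+\beta^2)\le1$, we have $\delta L^\beta\le\xi^\beta$. This proves \eqref{affine} for $w\le L$.

For $w>L$, we have $w-(1-\beta)\xi\ge2\beta w/(1+\beta)$, and so
\[
\frac y\xi\Big(\frac w{2\xi}-\varphi(w)\Big)=\frac y\xi\cdot\frac{(w-L)\big(w-(1-\beta)\xi\big)}{2\xi w}\ge\frac{\beta y(w-L)}{\xi L}.
\]
On the other hand, by concavity of $w^\beta$ and because $w,L\le1$, the last term of $\Gamma$ exceeds the last term of $A$ by
\[
\kappa wy\big(\delta w^\beta-\xi^\beta\big)\le\kappa\delta wy\big(w^\beta-L^\beta\big)\le\kappa\delta\,\frac{\beta y(w-L)}{L}.
\]
As $\xi\le1/(1+\beta)$, we have $\kappa\delta\xi\le(1+\beta)^3(1-\beta)/2\le27/32$. The first quantity thus dominates the second, and \eqref{affine} follows.

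\medskip\noindent\emph{Conclusion.}
The function $A$ is affine and increasing, with $A(x)=V(x,y)$. Whatever sender $1$ does, $w$ is conditionally independent of $Y$ and has conditional mean at most $x$. Hence $\E\,\Gamma(w)\le V(x,y)$. Iterating this inequality up to the first terminal state, and using that $V$ is bounded, shows that sender $2$ guarantees $1-V(x_0,x_0)$. Finally, $\log50>3.9$ gives
\[
W_1-V(x_0,x_0)=\frac{x_0^2}2\Big(1-(1+\beta)^3\,50^{-\beta}\Big)\ge\frac{x_0^2}2\big(1-e^{-0.9\beta}\big)\ge\frac{x_0^2\beta}4=10^{-4}\beta .\qedhere
\]
\end{proof}

\subsection{Proposition \ref{learn} Proof}
\begin{proof}
(i) Under a ladder strategy, a sender's mean never exceeds her index. This is clear while she stands on a rung. If she fails a test from $\ell_k$, her mean falls below $\ell_k\le M_j$ and stays there.

On the event $\{S_\eta=1\}$, pick $i$ with $g_i(\fl{M_i},M_{-i})>0$. She has the highest index. Either $\fl{M_i}$ exceeds all other indices or $M_i=b_i$, and in both cases she fails no test. In every uncontested period she either leads strictly or has mean $b_i=\max_jM_j$. The selected sender then has the highest index. There are at most $K$ contested periods and $S_\eta\in\{0,1\}$ almost surely, so \eqref{sum} gives the bound.

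With identical priors, $M_i\ge M_j$ implies that $U_i\le U_j$ or that both qualities are at the top of the support. In either case $\theta_i\ge\theta_j$.

\medskip\noindent(ii) Let the current means be $\xi\ge\zeta$. A receiver who chooses at these beliefs loses, relative to full information,
\[
D\coloneqq(\xi+\zeta-\xi\zeta)-\xi=\zeta(1-\xi)\le\tfrac14 .
\]
If $D=0$, it remains zero. Otherwise Whitmeyer's equilibrium, given by his expressions (A1) and (A2), has the following form. The leader draws her posterior from a distribution with mean $\xi$. This distribution has an atom $\alpha\ge0$ at $1$, and its remaining mass has a cdf proportional to $w^{1/\beta}$ on an interval starting at $0$. The other sender draws from the same distribution with probability $\zeta/\xi$, and her posterior is $0$ otherwise.

Let $e$ be the mean of the power-law part, so that $(1-\alpha)e\le\xi$ and $(1-\alpha)(1-e)=1-\xi$. The minimum of two independent draws from that part has mean $\gamma e$, where $\gamma=2/(2+\beta)$. Their product has mean $e^2$. The next loss $D'$ is the minimum of the two posteriors minus their product, and it vanishes unless both come from the power-law part. Therefore
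\[
\E D'=\frac\zeta\xi(1-\alpha)^2(\gamma e-e^2)\le\gamma\,\frac\zeta\xi\,(1-\alpha)e\,(1-\alpha)(1-e)\le\gamma D .
\]
The discounted average loss is at most $\beta^2\cdot\frac14\sum_{t\ge1}\gamma^t=\beta/2$.
\end{proof}

\subsection{Proposition \ref{several} Proof}
\begin{proof}
The claims are trivial if $\beta\ge1/2$, so assume $\beta<1/2$. Let $r_i$ now be the probability of being among the $k$ selected senders. It is nonincreasing in each rival's mean. In the definitions of $g_i$ and of a contested period, replace the highest rival mean by the $k$th highest. This is nondecreasing in each rival's mean, and a sender strictly above it is selected. The proof of the first statement of Lemma \ref{ladder} uses nothing else, so that statement still holds.

Let $K=\lceil1/\beta\rceil$. Give sender $i$ the rungs $H_{p_i}(j/K)$, $j=1,\dots,K$, together with $b_i$ if $p_i(\{b_i\})>0$. Then $J\le K$ and $K\beta^2<1$. Fix $z$, with $k$th highest coordinate $y$. Almost surely, $g_i(\fl{M_i},z)$ equals $r_i(M_i,z)$ unless $\fl{M_i}\le y<M_i$. That event confines $U_i$ to an interval of length at most $1/K$. Sender $i$ thus guarantees
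\[
(1-K\beta^2)\Big(W_i^{(k)}-\frac1K\Big)\ge W_i^{(k)}-\frac1K-(K-1)\beta^2\ge W_i^{(k)}-2\beta .
\]
In a Nash equilibrium every sender gets at least her guarantee. The $v_j$ and the $W_j^{(k)}$ both sum to $k$, so also $v_i\le W_i^{(k)}+2(n-1)\beta$.
\end{proof}

\end{document}
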